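\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\qed}{\hspace*{\fill}{\bf qed.}\medskip}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Finite gap integration of discrete Euler tops of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lorbeer [1] integrated a discrete Euler top with a $2\times2$ elliptic Lax
pair. We extend this integration to $N\times N$ matrices, arbitrary poles and
arbitrary steps. We also introduce a birational discretization of the
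elliptic $sl(N)$ top and solve it for every $N$. It is a translation on Prym
varieties of dimension $N(N-1)/2$.
\end{abstract}

\section{Introduction}

The free rigid body is the first member of a series of integrable systems.
For each $N\ge2$, the elliptic top of Reyman and Semenov-Tian-Shansky [3] is
an equation $\dot S=[S,JS]$ on $sl(N)$. Its inertia operator $J$ is built from
values of the Weierstrass function, and the spectral parameter of its Lax pair
lies on an elliptic curve (see also [4]).

For $N=2$, two kinds of discretization are well understood. Bobenko, Lorbeer
and Suris [2] found an elliptic Lax pair for a family of implicit maps, which
includes the map of Moser and Veselov [5]. Lorbeer [1] integrated this Lax
pair for small steps in one-dimensional Prym theta functions, building on
Bobenko's work on two-sheeted coverings of a torus [6]. Hirota and Kimura [7]
found a birational map and solved it in elliptic functions. Its Poisson
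structures are given in [8], and Lax pairs in [9], [10].

Beyond this case there are B\"acklund transformations, coming from Hecke
modifications in any rank [4] and written out for the $sl(2)$ Gaudin model in
[11]. Cherednik [12] used coverings of elliptic curves for continuous
equations. We know of no birational integrable discretization of the elliptic
top for $N\ge3$, and of no theta function solution of a discrete one.

This paper has two results. Theorem \ref{BA} extends the main theorem of [1]
to every rank, every pole divisor of the Lax matrix and every step. Theorem
\ref{main}, the principal result, concerns the equation
\[
\hat S-S=h\bigl(\hat S\,JS-(J\hat S)\,S\bigr),\qquad S,\hat S\in sl(N).
\]
For all $N$ and $h\ne0$ we obtain a Lax pair, $N(N+1)/2-1$ independent
integrals and the solution in Prym theta functions. The step is computed by
solving a linear system, and the phase of the solution is linear in the
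discrete time. For $N=2$ this is the map of [7], and a rational substitution
turns its orbits into solutions of the top of [1].

We borrow the form $\hat PQ=\hat QP$ of the equation from Kimura's treatment
of $N=2$ in [9]. The tools are classical: Atiyah's bundles [13], the spectral
correspondence [14], and the Weierstrass--Poincar\'e reduction of periods (see
[15]). What makes them apply is a spectral curve in the symmetric square of
the torus. We do not treat singular spectral curves. For $N\ge3$ we do not
claim an invariant Poisson bracket: integrability here means linearization on
abelian varieties.

\section{Two Discrete Systems}

Fix $N\ge2$ and a torus $E=\CC/(\ZZ+\tau\ZZ)$, $\Im\tau>0$, with origin $o$ and
Weierstrass functions $\wp,\zeta$. Put $\varepsilon=e^{2\pi i/N}$, index
vectors by $j\in\ZZ_N$, and define matrices $G_1,G_2$ by
\[
(G_1\psi)_j=\varepsilon^{-j}\psi_j,\qquad (G_2\psi)_j=\psi_{j+1}.
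\]
Then $G_1G_2=\varepsilon G_2G_1$. A meromorphic matrix $Y(z)$ is called
\emph{quasi-periodic} if
\[
Y(z+1)=G_1Y(z)G_1^{-1},\qquad Y(z+\tau)=G_2Y(z)G_2^{-1}.
\]

The first system is the Lax equation
\begin{equation}\label{laxM}
M_{n+1}(z)=\cV_n(z)M_n(z)\cV_n(z)^{-1}.
\end{equation}
All matrices are quasi-periodic, $\det\cV_n\not\equiv0$, and the poles of the
$M_n$ are bounded by a fixed divisor $D>0$ on $E$. In [1], $N=2$, $D=o$, and
$\cV_n$ has one simple pole and belongs to a small step.

For the second system let $\alpha=(\alpha_1,\alpha_2)$ with
$0\le\alpha_1,\alpha_2<N$, and
\[
T_\alpha=G_1^{\alpha_1}G_2^{\alpha_2},\qquad
\omega_\alpha=(\alpha_1+\alpha_2\tau)/N .
\]
Sums over $\alpha$ always omit $\alpha=0$. For $S=\sum S_\alpha T_\alpha\in
sl(N,\CC)$ put
\[
JS=-\sum\wp(\omega_\alpha)S_\alpha T_\alpha .
\]
Since $\wp$ is even, $J$ is symmetric for the form $\tr(YY')$. Our discrete top
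with step $h\neq0$ is
\begin{equation}\label{top}
\hat S-S=h\bigl(\hat S\,JS-(J\hat S)\,S\bigr).
\end{equation}
It gives $\hat S=S+h[S,JS]+O(h^2)$. With
\[
P=hS,\qquad Q={\bf 1}-hJS
\]
it reads $\hat PQ=\hat QP$. It is also equivalent to each of the linear systems
$\cA_S(\hat S)=S$ and $\cB_{\hat S}(S)=\hat S$, where
\[
\cA_S(Y)=YQ+(JY)P,\qquad \cB_{\hat S}(Y)=\hat QY+\hat P\,JY .
\]

\begin{lemma}\label{birational}
Equation (\ref{top}) defines a birational map $\Phi:S\mapsto\hat S$ of $sl(N)$.
Its Jacobian is
\begin{equation}\label{jac}
\det\cB_{\hat S}/\det\cA_S=(\det\hat S/\det S)^N .
\end{equation}
In particular, $\Phi$ preserves the volume form $(\det S)^{-N}{\rm d}S$.
\end{lemma}

{\bf Proof}: Extend $J$ to all matrices by $J{\bf 1}=0$. By the symmetry of
$J$, the operators $\cA_S$ and $\cB_{\hat S}$ preserve traces. So they act on
$sl(N)$, with the same determinants as on $gl(N)$. They equal the identity at
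$S=0$ and $\hat S=0$, which proves birationality.

Differentiating (\ref{top}) gives $\cA_S({\rm d}\hat S)=\cB_{\hat S}({\rm d}S)$.
For generic $S$ put $Z=QP^{-1}=\hat P^{-1}\hat Q$. Then
\[
\cA_S(Y)=(YZ+JY)P,\qquad \cB_{\hat S}(Y)=\hat P(ZY+JY).
\]
The two operators in brackets are adjoint to each other, so their determinants
agree. Multiplication by $P$ has determinant $(\det P)^N$ on $gl(N)$, and
likewise for $\hat P$. \qed

An \emph{orbit} is a finite or infinite sequence $S_0,S_1,\dots$ satisfying
(\ref{top}) in which every step is uniquely solvable in both directions. That
is, $\cA_{S_n}$ and $\cB_{S_{n+1}}$ are invertible.

For $\alpha\ne0$ let $\varphi_\alpha$ be the function for which
$\varphi_\alpha T_\alpha$ is quasi-periodic, with simple poles at the lattice
points only and residue $1$ at $z=0$. Its zeros are $z\equiv-\omega_\alpha$, so
\begin{equation}\label{phiphi}
\varphi_\alpha(z)\varphi_\alpha(-z)=\wp(\omega_\alpha)-\wp(z).
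\end{equation}
The Lax matrix of (\ref{top}) has two spectral parameters:
\begin{equation}\label{L}
\cL(u,v)={\bf 1}+h\sum S_\alpha\,\varphi_\alpha(u)\varphi_\alpha(v)\,T_\alpha .
\end{equation}
For fixed $v$ it has the shape of the matrix $\cV$ of [1], [2], which is that
of Sklyanin's $L$-operator [16].

\section{The Spectral Curve}

The spectral curve of (\ref{laxM}) is $\det(M_0(z)-\mu{\bf 1})=0$, taken in
the total space of the line bundle $\cO(D)$.

The spectral curve of (\ref{top}) lies in the surface $X$ of unordered pairs
$\{u,v\}$ of points of $E$. The map
\[
\pi:X\to E,\qquad \{u,v\}\mapsto z=u+v,
\]
makes $X$ a ruled surface. The pairs containing $o$ form a section $C$. The
pullback of $\cO(C)$ to $E\times E$ is $\cO(o)\boxtimes\cO(o)$. Hence $C$ is
ample, and $\cO(C)|_C=\cO_E(o)$. The functions
\[
x=\zeta(u)+\zeta(v)-\zeta(z),\qquad y=-z^{-1}(x+z^{-1})
\]
are fibre coordinates with a simple pole on $C$. The first is valid for
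$z\ne o$. The second is valid near $z=0$, and equals $\wp(u)$ at $z=0$.

Let $\cH$ be the space of matrices that are symmetric in $u,v$, quasi-periodic
in each variable, and have at most a simple pole on $C$. Expansion in the
$T_\alpha$ shows that $\cH$ is spanned by $\bf 1$ and the
$\varphi_\alpha(u)\varphi_\alpha(v)T_\alpha$. Thus the trace of an element of
$\cH$ is constant, and the matrices (\ref{L}) are the elements of trace $N$.
In the fibre coordinates, the elements of $\cH$ are exactly the expressions
\begin{equation}\label{KL}
\cL=K(z)+xL(z)=(K-z^{-1}L)-y\,zL ,
\end{equation}
where $K,L$ are quasi-periodic and holomorphic off the lattice, and $zL$ and
$K-z^{-1}L$ are holomorphic at $0$.

For (\ref{L}), the residue at $u=0$ gives
$L(z)=h\sum S_\alpha\varphi_\alpha(z)T_\alpha$. By (\ref{phiphi}),
$\cL(u,-u)=Q-\wp(u)P$. Therefore
\begin{equation}\label{atzero}
zL=P+O(z),\qquad K-z^{-1}L=Q+O(z).
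\end{equation}

The Lax equation we shall prove is
\begin{equation}\label{lax}
\hat\cL(u,v)\,\cL(u',v')=\hat\cL(u',v')\,\cL(u,v)\qquad\mbox{for }u+v=u'+v'.
\end{equation}
By (\ref{KL}) it is equivalent to $\hat LK=\hat KL$. By (\ref{atzero}),
\[
\hat LK-\hat KL=z^{-1}(\hat PQ-\hat QP)+O(1),
\]
so (\ref{lax}) implies (\ref{top}). In the other direction, (\ref{top}) shows
directly only that $\hat LK-\hat KL$ is holomorphic, hence a constant scalar.
The vanishing of this scalar is one more equation, and it will come out of
the geometry.

For $\cL\in\cH$, the determinant $\det\cL$ is a section of $\cO(NC)$. If it is
not identically zero, its zero divisor is the \emph{spectral curve} of $\cL$.

We write $\pi$ also for the projection of a spectral curve $\Gamma$ to $E$. A
connected covering $\pi:\Gamma\to E$ is \emph{primitive} if it is onto on
$H_1(\cdot,\ZZ)$. A divisor $\Delta$ on $\Gamma$ is \emph{balanced} if
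$\pi_*\Delta$ is principal.

\begin{lemma}\label{curves}
(a) A smooth spectral curve of (\ref{laxM}) is a primitive covering of degree
$N$.

(b) The linear system $|NC|$ has dimension $N(N+1)/2-1$, and its general member
is smooth. Every smooth member $\Gamma$ is a primitive covering of degree $N$
and genus $1+N(N-1)/2$. On it the divisor
\begin{equation}\label{Delta}
\Delta=C|_\Gamma-\pi^*o
\end{equation}
is balanced.
\end{lemma}

{\bf Proof}: (a) We have $\pi_*\cO_\Gamma=\bigoplus_{k=0}^{N-1}\cO(-kD)$. So
$h^0(\pi^*t)=h^0(t)$ for every line bundle $t$ of degree zero on $E$. Hence
$\Gamma$ is connected and no nontrivial $t$ becomes trivial on it. Thus $\pi$
does not factor through a nontrivial unramified covering of $E$.

(b) The sections of $\cO(NC)$ are the symmetric elements of
$H^0(E,\cO(No))^{\otimes2}$. This gives the dimension. The products $s(u)s(v)$
have no common zero, so Bertini's theorem applies. As $C$ is ample, the
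Lefschetz theorem shows that a smooth $\Gamma$ is connected and that
$H_1(\Gamma,\ZZ)\to H_1(X,\ZZ)=H_1(E,\ZZ)$ is onto. The canonical class of $X$
is numerically a fibre minus $2C$, and $C^2=1$. So adjunction gives
$2g-2=N^2-N$. Finally, $\cO(NC)|_C=\cO_E(No)$ shows that $\pi_*(C|_\Gamma)$ is
equivalent to $No$. \qed

\section{The Divisors Of The Eigenvector Functions}

Let $V$ be the bundle on $E$ whose sections are the row vectors with
\begin{equation}\label{V}
f(z+1)=f(z)G_1^{-1},\qquad f(z+\tau)=e^{-\pi i(2z+\tau)/N}f(z)G_2^{-1}.
\end{equation}
It has rank $N$ and degree $1$. Its meromorphic endomorphisms are the
quasi-periodic matrices, acting from the right. The holomorphic ones are
scalars, so $V$ is indecomposable. We use two standard facts on bundles over
an elliptic curve, which go back to [13]:
\begin{itemize}
\item an indecomposable bundle of coprime rank and degree is stable;
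\item an indecomposable bundle of degree zero has $H^1\ne0$ after tensoring
with a suitable line bundle of degree zero.
\end{itemize}

Let $\pi:\Gamma\to E$ be a primitive covering of degree $N$. Call a line bundle
$F$ on $\Gamma$ \emph{regular} if $\pi_*F\cong V$. Then
${\rm Hom}(\pi^*V,F)={\rm Hom}(V,\pi_*F)$ is one-dimensional. A generator has
the form $f\mapsto f\psi$, where the column $\psi$ is a section of
$\pi^*V^*\otimes F$. We call $\psi$ the \emph{eigenvector function} of $F$. It
has no zeros, and its values at the $N$ points over a non-branch point are
linearly independent. The isomorphism $V\to\pi_*F$ also gives the following.

\begin{quote}
$(*)$ Each meromorphic section $\psi'$ of $\pi^*V^*\otimes F$ equals $Y\psi$
for a unique quasi-periodic $Y(z)$. If $\psi'$ is holomorphic at all points
over $z_0$, then $Y$ is holomorphic at $z_0$.
\end{quote}

The order of a vector at a point is the least order of its components. We
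regard sections of $F(-\Delta)$ as meromorphic sections of $F$ with divisor
$\ge\Delta$. From
\begin{equation}\label{norm}
\det\pi_*F(-\Delta)=\det\pi_*F\otimes\cO(-\pi_*\Delta)
\end{equation}
we see that two regular bundles differ by a balanced divisor.

\begin{prop}\label{divM}
Let the spectral curve of (\ref{laxM}) be smooth. Then there are regular
bundles $F_n$ whose eigenvector functions satisfy $M_n\psi_n=\mu\psi_n$. The
divisor $\Delta_n$ of $\cV_n\psi_n$ is balanced, and
$F_{n+1}\cong F_n(-\Delta_n)$.
\end{prop}

{\bf Proof}: By the spectral correspondence [14], a bundle with an
$\cO(D)$-valued endomorphism and smooth spectral curve is the direct image of a
line bundle, the endomorphism being multiplication by $\mu$. This gives $F_n$.
The vector $\cV_n\psi_n$ is an eigenvector of $M_{n+1}$. So it is $\psi_{n+1}$
times a meromorphic section of $F_n\otimes F_{n+1}^{-1}$, whose divisor is
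$\Delta_n$. Now apply (\ref{norm}). \qed

For the top (\ref{top}) the divisor is the same at every step.

\begin{prop}\label{divS}
Let $\Gamma\in|NC|$ be smooth, and let $\Delta$ be given by (\ref{Delta}).

(a) If $\cL\in\cH$ has spectral curve $\Gamma$, then its kernel on $\Gamma$ is
spanned by the eigenvector function $\psi$ of a regular bundle $F$. The bundle
$F(-\Delta)$ is regular too, with eigenvector function $L\psi$.

(b) Every $F$ such that $F$ and $F(-\Delta)$ are regular arises in this way,
from an $\cL$ which is unique up to a constant factor.

(c) If $\cL$ belongs to $F$ and $\hat\cL$ belongs to $F(-\Delta)$, then
(\ref{lax}) holds.
\end{prop}

{\bf Proof}: (a) At a point where $\cL$ has corank at least two, $\det\cL$
vanishes to second order. So the corank is one along $\Gamma$, and
$f\mapsto f\cL$ gives an exact sequence on $X$,
\[
0\to\pi^*V(-C)\to\pi^*V\to F\to0,
\]
with $F$ a line bundle on $\Gamma$. The last map is $f\mapsto f\psi$, with
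$\cL\psi=0$. Both direct images of $\cO(-C)$ vanish, so $\pi_*F\cong V$.

Twisting the sequence by $\cO(-C)$ gives
$\pi_*F(-C)\cong V\otimes R^1\pi_*\cO(-2C)$. From
$0\to\cO(-2C)\to\cO(-C)\to\cO(-C)|_C\to0$ we get
$R^1\pi_*\cO(-2C)\cong\cO_E(-o)$. Hence $\pi_*F(-\Delta)\cong V$.

It remains to show that $L\psi$ has divisor $\Delta$. Take a point of $\Gamma$
not over $o$. The vectors $K\psi$ and $L\psi$ do not both vanish there, because
otherwise $\det\cL$ would vanish on a whole fibre. Since $K\psi=-xL\psi$, the
order of $L\psi$ is the order of the pole of $x$, which is the multiplicity of
$C|_\Gamma$. Over $o$ the same argument applies to
$(K-z^{-1}L)\psi=y\,zL\psi$, and gives the divisor $C|_\Gamma$ for $zL\psi$.

(b) Let $\psi,\hat\psi$ be the eigenvector functions of $F$ and $F(-\Delta)$.
Using $(*)$, define $L$ and $K$ by
\begin{equation}\label{defKL}
L\psi=\hat\psi,\qquad K\psi=-x\hat\psi .
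\end{equation}
Away from $o$, the vectors $\hat\psi$ and $x\hat\psi$ are holomorphic. Over
$o$, so are $z\hat\psi$ and $zy\hat\psi=(K-z^{-1}L)\psi$. Hence $\cL=K+xL$
belongs to $\cH$. At a generic $z$, the matrix $L$ maps a basis to a basis, so
$\det\cL\not\equiv0$. Since $\cL\psi=0$, the section $\det\cL$ of $\cO(NC)$
vanishes on $\Gamma$. Its divisor is therefore exactly $\Gamma$. By (a), any
$\cL$ belonging to $F$ satisfies (\ref{defKL}) up to a common constant. This
proves uniqueness.

(c) By (\ref{defKL}),
$(\hat LK-\hat KL)\psi=-(x\hat L+\hat K)\hat\psi=0$ on $\Gamma$. So
$\hat LK=\hat KL$ by $(*)$. \qed

\section{The Prym Theta Function}

In this section $\pi:\Gamma\to E$ is any primitive covering of degree $N$. Its
genus is $g=d+1$.

\begin{lemma}\label{homology}
We have $d\ge1$, and there is a canonical homology basis
$a_0,\dots,a_d,b_0,\dots,b_d$ such that
\[
\int_{a_0}{\rm d}z=N,\qquad \int_{b_0}{\rm d}z=\tau,\qquad
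\int_{b_1}{\rm d}z=1,
\]
while ${\rm d}z$ has period zero on the other basis cycles.
\end{lemma}

{\bf Proof}: Let $a_0$ and $c$ be the full preimages of the cycles of $E$ with
periods $1$ and $\tau$. In terms of intersection numbers,
\begin{equation}\label{periods}
a_0\circ c=N,\qquad
\int_\gamma{\rm d}z=\gamma\circ c+\tau\,(a_0\circ\gamma).
\end{equation}
By primitivity there is a cycle $b$ with period $\tau$. Then $a_0\circ b=1$ and
$b\circ c=0$, so $Nb-c$ is orthogonal to $a_0$ and $b$. There is also a cycle
$\gamma$ with $\gamma\circ c=1$. Hence $Nb-c=ma'$, with $a'$ indivisible and
$m$ prime to $N$. Choose $b'$ orthogonal to $a_0$ and $b$ with $a'\circ b'=1$.
Then $b'\circ c=m$. Put
\[
b_0=b+Nb'-ma_0,\qquad a_1=Nb_0-c=ma'+N^2b'-Nma_0 .
\]
We find $a_0\circ b_0=1$ and $b_0\circ c=0$, so $a_1$ is orthogonal to $a_0$
and $b_0$. It is indivisible, because $a_1\circ b'=m$ and $a'\circ a_1=N^2$ are
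coprime. Thus $a_0,b_0,a_1$ extend to a canonical basis. Now insert
$c=Nb_0-a_1$ in (\ref{periods}). \qed

Let $\nu_0,\dots,\nu_d$ be the holomorphic differentials with
$\int_{a_k}\nu_l=\delta_{kl}$. By the lemma $\nu_0={\rm d}z/N$, and the period
matrix is
\begin{equation}\label{B}
\begin{pmatrix}\tau/N&{\bf e}^t/N\\ {\bf e}/N&\Pi\end{pmatrix},
\qquad {\bf e}=(1,0,\dots,0)^t\in\ZZ^d .
\end{equation}
Fix a base point over $o$. On the universal covering $\tilde\Gamma$ put
\[
z(p)=\int^p{\rm d}z,\qquad A(p)=\int^p(\nu_1,\dots,\nu_d)^t,\qquad
{\bf A}=(z/N,A).
\]
The norm map from the Jacobian to $E$ is $(w_0,w)\mapsto Nw_0$. By (\ref{B}),
every point of its kernel has a representative $(0,\xi)$. So this kernel is the
Prym variety
\[
\cP=\CC^d/\bigl(\ZZ^d+\Pi\diag(N,1,\dots,1)\,\ZZ^d\bigr).
\]
Define the Prym theta function $\theta$, a column $\vartheta$ and a row $f^0$
by
\begin{gather*}
\theta(w)=\sum_{m\in\ZZ^d}e^{\pi i\,m^t\Pi m+2\pi i\,m^tw},\qquad
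\vartheta_j(w)=\theta\Bigl(w+\frac jN{\bf e}\Bigr),\\
f^0_j(z)=\sum_{k\equiv j\ ({\rm mod}\ N)}e^{\pi i(k^2\tau+2kz)/N}.
\end{gather*}
The row $f^0$ satisfies (\ref{V}). Split the series of the Riemann theta
function $\Theta$ of (\ref{B}) according to the first summation index modulo
$N$. This gives
\begin{equation}\label{split}
\Theta(z/N,w)=f^0(z)\,\vartheta(w).
\end{equation}

For $c\in\CC^g$ let $F[c]$ be the line bundle on $\Gamma$ with the multipliers
of $\Theta({\bf A}(p)+c)$. We use Riemann's theorem [17] in the following form.
The map $c\mapsto F[c]$ identifies the Jacobian with ${\rm Pic}^g\,\Gamma$, and
adding ${\bf A}(\Delta)$ to $c$ twists the bundle by $\cO(-\Delta)$. The
section $\Theta({\bf A}(p)+c)$ is nonzero if and only if $H^1(F[c])=0$. We
abbreviate $F[(0,\xi)]$ to $F[\xi]$.

The column $\vartheta(A(p)+\xi)$ is unchanged along the $a$-cycles. Along $b_0$
it is multiplied by $G_2$. Along $b_k$, $k\ge1$, it is multiplied by
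\[
e^{-\pi i\Pi_{kk}-2\pi i(A_k(p)+\xi_k)}\,G_1^{\delta_{k1}} .
\]
Comparison with (\ref{V}) and Lemma \ref{homology} shows that it is a
holomorphic section of $\pi^*V^*\otimes F[\xi]$.

Let $z$ be a non-branch point. By primitivity, the $N$ points over it have
lifts $p_1,\dots,p_N\in\tilde\Gamma$ with $z(p_l)=z$. Put
\begin{equation}\label{Psi}
\Psi(z,\xi)=\Bigl(\theta\bigl(A(p_l)+\xi+\tfrac jN{\bf e}\bigr)\Bigr)_{j,l}.
\end{equation}

\begin{prop}\label{regular}
The bundle $F[\xi]$ is regular if and only if $\det\Psi(z,\xi)\ne0$, and then
its eigenvector function is $\vartheta(A(p)+\xi)$. This happens for some $\xi$.
Every regular bundle is $F[\xi]$ for a unique $\xi\in\cP$.
\end{prop}

{\bf Proof}: The bundle $\pi_*F[\xi]$ has rank $N$ and, by Riemann--Roch,
degree $1$. The column $\vartheta(A+\xi)$ defines a map $V\to\pi_*F[\xi]$ whose
matrix at $z$ is $\Psi(z,\xi)$. If this matrix is invertible, the map is an
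isomorphism, because the degrees agree.

Conversely, suppose only that $\pi_*F[\xi]$ is stable. Then $H^1(F[\xi])=0$, so
$\vartheta(A+\xi)\not\equiv0$ by (\ref{split}). A nonzero map between stable
bundles of the same rank and degree is an isomorphism. This proves the first
sentence, and it reduces the second to finding one stable direct image.

The bundles of degree $g$ with $H^1\ne0$ are the canonical bundle minus an
effective divisor of degree $g-2$. Their twists by the $\pi^*t$,
$t\in{\rm Pic}^0E$, form a subset of ${\rm Pic}^g\,\Gamma$ of dimension at most
$g-1$. Every bundle of degree $g$ has the form $F[\xi]\otimes\pi^*t$, since the
norm of $\pi^*t$ is $t^N$. So some $F[\xi]$ lies outside this subset, which
means
\[
H^1(E,\pi_*F[\xi]\otimes t)=0\qquad\mbox{for all }t\in{\rm Pic}^0E .
\]
This excludes indecomposable summands of $\pi_*F[\xi]$ of negative degree, by
Riemann--Roch. It excludes those of degree zero by the second fact quoted from
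[13]. As the total degree is $1$, there is only one summand, and it is stable.

Finally, by (\ref{norm}) any other regular bundle differs from this one by a
point of $\cP$. \qed

The phase $\xi$ of a regular bundle is computed from its eigenvector function
$\psi$. Let $r_1,\dots,r_g$ be the zeros of $f^0\psi$, and let $\bf K$ be the
vector of Riemann constants. By (\ref{split}),
\begin{equation}\label{xi}
(0,\xi)\equiv-\sum_{k=1}^g{\bf A}(r_k)-{\bf K}\qquad\mbox{modulo periods.}
\end{equation}

\section{The Baker-Akhiezer Function}

Let $\Delta=\sum_k(q_k^+-q_k^-)$ be a balanced divisor. By Abel's theorem and
primitivity, its points have lifts to $\tilde\Gamma$ with
$\sum_k(z(q_k^+)-z(q_k^-))=0$. With the prime form $\mathcal E$ of $\Gamma$
[17], put
\begin{equation}\label{Urho}
U=\sum_k\bigl(A(q_k^+)-A(q_k^-)\bigr),\qquad
\rho(p)=\prod_k\frac{{\mathcal E}(p,q_k^+)}{{\mathcal E}(p,q_k^-)} .
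\end{equation}
The function $\rho$ has divisor $\Delta$. It is unchanged along the $a$-cycles
and along $b_0$. Along $b_l$, $l\ge1$, it is multiplied by the exponential of
$2\pi i$ times the $l$-th component of $U$. Thus multiplication by $\rho$ is an
isomorphism
\begin{equation}\label{shift}
F[\xi+U]\longrightarrow F[\xi](-\Delta).
\end{equation}

\begin{theorem}\label{BA}
Let $N$, $D$ and the matrices $\cV_n$ in (\ref{laxM}) be arbitrary, and let the
spectral curve be smooth. Let $\phi_0$ be the eigenvector of $M_0$ with
$\phi_{0,0}=1$, and put $\phi_n=\cV_{n-1}\cdots\cV_0\phi_0$. Let $\xi$ be the
phase (\ref{xi}) of $F_0$. Let $U^{(k)},\rho^{(k)}$ belong to the divisors
$\Delta_k$ of Proposition \ref{divM}, and put $\xi_n=\xi+\sum_{k<n}U^{(k)}$.
Then, with constants $c_n\ne0$,
\begin{gather}
\phi_{n,j}(p)=c_n\,
\frac{\theta\bigl(A(p)+\xi_n+\frac jN{\bf e}\bigr)}{\theta(A(p)+\xi)}
\prod_{k<n}\rho^{(k)}(p),\label{phin}\\
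M_n(z)=\Psi(z,\xi_n)\,\diag\bigl(\mu(p_1),\dots,\mu(p_N)\bigr)\,
\Psi(z,\xi_n)^{-1}.\label{Mn}
\end{gather}
\end{theorem}

{\bf Proof}: By Proposition \ref{regular} we may take
$\psi_0=\vartheta(A+\xi)$. None of its components vanishes identically, since
$\Psi(z,\xi)$ is invertible. So $\phi_0=\psi_0/\theta(A+\xi)$.

By Proposition \ref{divM}, the vector $\cV_{n-1}\cdots\cV_0\psi_0$ is an
eigenvector function of the regular bundle $F_0(-\sum_{k<n}\Delta_k)$. By
(\ref{shift}) and Proposition \ref{regular}, so is
$\vartheta(A+\xi_n)\prod_{k<n}\rho^{(k)}$. The two therefore differ by a
constant factor, which is (\ref{phin}). The columns of the invertible matrix
$\Psi(z,\xi_n)$ are eigenvectors of $M_n(z)$, which gives (\ref{Mn}). \qed

For $N=2$ and $D=o$ we have $d=1$ and
$\vartheta(w)=(\theta(w),\theta(w+\frac12))^t$. Then (\ref{phin}) is the
formula of the main theorem of [1], in a different normalization of the
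periods.

\section{Solutions For The Angular Momentum}

We return to the top (\ref{top}). Let $\Gamma\in|NC|$ be smooth, and let
$U,\rho$ belong to the divisor (\ref{Delta}). Fix $z$ which is not a branch
point, not an $N$-torsion point and not in $\pi(C\cap\Gamma)$. With $p_l$ as in
(\ref{Psi}) put
\[
R_1=\diag\bigl(\rho(p_l)\bigr),\qquad
R_2=\diag\bigl(-x(p_l)\rho(p_l)\bigr).
\]
All $\varphi_\alpha(z)$ are nonzero, so the left side of (\ref{solution}) below
determines $S_n$.

\begin{theorem}\label{main}
Let $N\ge2$, $\tau$ and $h\ne0$ be arbitrary.

(i) Whenever $\cA_S$ is invertible, $S$ and $\hat S=\Phi(S)$ satisfy the Lax
equation (\ref{lax}). The ratios of the coefficients of $\det\cL(u,v)$ give
$N(N+1)/2-1$ algebraically independent integrals of $\Phi$.

(ii) The spectral curve $\Gamma$ is smooth for all $S_0$ in a dense Zariski
open subset of $sl(N)$. For each such $S_0$, the matrices with spectral curve
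$\Gamma$ are parametrized bijectively by a dense Zariski open subset of the
Prym variety $\cP$, of dimension $N(N-1)/2$. There $\Phi$ acts as the
translation by $U$.

(iii) Let $\xi$ be the phase (\ref{xi}) of the kernel of the Lax matrix of
$S_0$, and put $\Psi_n=\Psi(z,\xi+nU)$. Then every orbit starting at $S_0$ is
given by
\begin{equation}\label{solution}
\sum(S_n)_\alpha\,\varphi_\alpha(z)\,T_\alpha=
\frac Nh\;\frac{\Psi_{n+1}R_1\Psi_n^{-1}}
{\tr\bigl(\Psi_{n+1}R_2\Psi_n^{-1}\bigr)} .
\end{equation}
\end{theorem}

{\bf Proof}: \emph{Step 1: the level sets.} Let $\Gamma\in|NC|$ be smooth. By
Proposition \ref{regular}, both $F[\xi]$ and $F[\xi+U]$ are regular for $\xi$
in a dense Zariski open subset of $\cP$. By (\ref{shift}) and Proposition
\ref{divS}, these $\xi$ correspond bijectively to the elements of $\cH$ with
spectral curve $\Gamma$, up to factors. Insert $\psi=\vartheta(A+\xi)$ and
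$\hat\psi=\rho\,\vartheta(A+\xi+U)$ in (\ref{defKL}). This gives
\begin{equation}\label{KLtheta}
L=\Psi(z,\xi+U)R_1\Psi(z,\xi)^{-1},\qquad
K=\Psi(z,\xi+U)R_2\Psi(z,\xi)^{-1}.
\end{equation}

In particular, every smooth member of $|NC|$ is a spectral curve. So the
elements of $\cH$ with smooth spectral curve form a nonempty Zariski open set.
The matrices (\ref{L}) form an affine chart of the projective space of $\cH$.
Hence a generic $S$ has a smooth spectral curve, and the rational map from
$sl(N)$ to $|NC|$ is dominant. By Lemma \ref{curves}, this proves the
independence claimed in (i).

Now let $\Gamma$ be the smooth spectral curve of some $S_0$. Let
$\cP^\circ\subset\cP$ be the set where (\ref{KLtheta}) is defined and
$\tr K\ne0$. It is Zariski open and nonempty. Normalizing to
$\tr K=\tr\cL=N$, we get a holomorphic bijection $\xi\mapsto S(\xi)$ from
$\cP^\circ$ onto the set of matrices with spectral curve $\Gamma$. The matrix
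$S(\xi)$ is given by (\ref{solution}) with $n=0$.

\emph{Step 2: the Lax equation.} Suppose $\xi$ and $\xi+U$ both lie in
$\cP^\circ$. By Proposition \ref{divS}(c), the pair $S(\xi),S(\xi+U)$ satisfies
(\ref{lax}), and hence (\ref{top}). If $\cA_{S(\xi)}$ is invertible, it follows
that $\Phi(S(\xi))=S(\xi+U)$. The $\xi$ with $\xi,\xi+U\in\cP^\circ$ are dense
in $\cP$. So the corresponding $S(\xi)$, for all smooth $\Gamma$, are dense in
$sl(N)$. By continuity, (\ref{lax}) holds wherever $\cA_S$ is invertible.

\emph{Step 3: the orbits.} Let $S$ have a smooth spectral curve $\Gamma$, and
let $\cA_S$ be invertible. By (\ref{lax}), the meromorphic function
$\det\hat\cL/\det\cL$ on $X$ is constant on the fibres of $\pi$. Its poles lie
in $\Gamma$, which contains no fibre. So it is a constant $\kappa(S)$, and the
ratios in (i) are integrals.

On the fibre $z=0$ we have $\det(\hat Q-y\hat P)=\kappa\det(Q-yP)$. Thus
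$\kappa=\det\hat S/\det S$ for generic $S$. By (\ref{jac}) and continuity,
\[
\kappa^N=\det\cB_{\hat S}/\det\cA_S
\]
for all $S$ under consideration. For a step of an orbit this gives
$\kappa\ne0$, so $\hat S$ has the same spectral curve $\Gamma$. Moreover, on
$\Gamma$,
\[
\hat\cL\,L\psi=(\hat KL+x\hat LL)\psi=\hat L(K+xL)\psi=0 .
\]
By Proposition \ref{divS}(a), $\hat\cL$ therefore belongs to $F(-\Delta)$. By
(\ref{shift}), its phase is $\xi+U$. Induction gives $S_n=S(\xi+nU)$, which
completes (ii) and (iii). \qed

Suppose that $\det S_0\ne0$ and that $o$ is not a branch point. Then we may let
$z\to0$ in (\ref{KLtheta}). With (\ref{atzero}) we get the angular momentum
itself:
\[
S_n=\frac Nh\;\frac{\Psi_{n+1}R\,\Psi_n^{-1}}
{\tr\bigl(\Psi_{n+1}R\Lambda\Psi_n^{-1}\bigr)},\qquad
\Psi_n=\Psi(0,\xi+nU).
\]
Here $R=\lim_{z\to0}zR_1$, and $\Lambda=\diag(y(p_l))$ consists of the
eigenvalues of $(hS_0)^{-1}({\bf 1}-hJS_0)$.

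The tori in Theorem \ref{main} cannot be made smaller. Below, ``very general''
means outside a countable union of proper subvarieties.

\begin{prop}
For very general $\Gamma\in|NC|$, the multiples of $U$ are Zariski dense in
$\cP$. Every rational integral of $\Phi$ is therefore algebraic over those of
Theorem \ref{main}.
\end{prop}

{\bf Proof}: Near $S=0$ we have $\Phi^n(S)=S+nh[S,JS]+O(|S|^3)$. Also
$[S,JS]\ne0$ for $S=G_1+G_2$, because $\wp(1/N)\ne\wp(\tau/N)$. So no iterate of
$\Phi$ is the identity. For each $n\ge1$, the closed condition that $n\Delta$
be principal thus fails for general $\Gamma$. Hence $U$ has infinite order for
very general $\Gamma$.

It suffices now to know that $\cP$ is simple. For $N=2$ it is an elliptic
curve. For $N\ge3$ the system $|NC|$ is very ample: $|No|$ embeds $E$ in
${\bf P}^{N-1}$, and $|NC|$ embeds $X$ in the symmetric square of
${\bf P}^{N-1}$, the variety of quadrics of rank at most two. By [18], for a
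very general member of a very ample system on a smooth surface, the kernel of
the map from its Jacobian to the Albanese variety of the surface is simple or
zero. Here this kernel is $\cP$.

A rational integral is then constant on very general level sets, which proves
the last claim. \qed

\section{The Case $N=2$}

Write $S=\frac1{2i}\sum S_k\sigma_k$ with the Pauli matrices $\sigma_k$, so
that the commutator is the cross product. Adding a constant to $J$ does not
change (\ref{top}), and a factor of $J$ can be absorbed in $h$. So $J$ may be
any diagonal operator with distinct eigenvalues $J_k$, for instance the inverse
inertia tensor of an asymmetric body. Equation (\ref{top}) becomes
\[
\hat S_1-S_1=\frac h2\,(J_3-J_2)(\hat S_2S_3+S_2\hat S_3)
\]
and its cyclic permutations. This is the map of Hirota and Kimura [7].

Along an orbit put $\gamma_n=\det Q_n$, and assume $\gamma_n\ne0$. For real
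data this is automatic, since $\gamma_n=1+h^2|JS_n|^2/4$. Let $M_n$ be the
traceless part of $Q_n^{-1}S_n$. We have $Q_n^{-1}=({\bf 1}+hJS_n)/\gamma_n$,
and (\ref{top}) says $Q_{n+1}^{-1}S_{n+1}=S_nQ_n^{-1}$. Hence
\[
M_n=\frac1{\gamma_n}\Bigl(S_n-\frac h2\,S_n\times JS_n\Bigr),\qquad
M_{n+1}=\frac1{\gamma_n}\Bigl(S_n+\frac h2\,S_n\times JS_n\Bigr),
\]
and therefore
\[
M_{n+1}-M_n=\frac{\gamma_nh}4\,(M_n+M_{n+1})\times J(M_n+M_{n+1}).
\]
This is the discrete Euler top of [1], [2], with $\gamma=\gamma_n$. For this
choice of $\gamma$, equation (\ref{top}) is thus its extension to all ranks,
written in the rescaled midpoints $S_n=\gamma_n(M_n+M_{n+1})/2$.

\section{Bibliography}

\noindent [1] B. Lorbeer. Finite gap integration of a discrete Euler top.
arXiv:solv-int/9808009.

\noindent [2] A.I. Bobenko, B. Lorbeer, Yu.B. Suris. Integrable discretizations
of the Euler top. J. Math. Phys. 39 (1998) 6668--6683.

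\noindent [3] A.G. Reyman, M.A. Semenov-Tian-Shansky. Lie algebras and Lax
equations with spectral parameter on an elliptic curve. J. Soviet Math. 46
(1989) 1631--1640.

\noindent [4] A.M. Levin, M.A. Olshanetsky, A. Zotov. Hitchin systems --
symplectic Hecke correspondence and two-dimensional version. Commun. Math.
Phys. 236 (2003) 93--133.

\noindent [5] J. Moser, A.P. Veselov. Discrete versions of some classical
integrable systems and factorization of matrix polynomials. Commun. Math. Phys.
139 (1991) 217--243.

\noindent [6] A.I. Bobenko. Real algebro-geometric solutions of the
Landau--Lifshits equation in Prym theta functions. Funct. Anal. Appl. 19 (1985)
5--17.

\noindent [7] R. Hirota, K. Kimura. Discretization of the Euler top. J. Phys.
Soc. Japan 69 (2000) 627--630.

\noindent [8] M. Petrera, Yu.B. Suris. On the Hamiltonian structure of
Hirota--Kimura discretization of the Euler top. Math. Nachr. 283 (2010)
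1654--1663.

\noindent [9] K. Kimura. A Lax pair of the discrete Euler top in terms of
quaternions. arXiv:1611.02271.

\noindent [10] K. Sogo. A Lax pair for the discrete Euler top. J. Phys. Soc.
Japan 86 (2017).

\noindent [11] F. Zullo. B\"acklund transformations for the elliptic Gaudin
model and a Clebsch system. J. Math. Phys. 52 (2011) 073507.

\noindent [12] I.V. Cherednik. Integrable differential equations and coverings
of elliptic curves. Math. USSR Izv. 22 (1984) 357--377.

\noindent [13] M.F. Atiyah. Vector bundles over an elliptic curve. Proc. London
Math. Soc. 7 (1957) 414--452.

\noindent [14] A. Beauville, M.S. Narasimhan, S. Ramanan. Spectral curves and
the generalised theta divisor. J. Reine Angew. Math. 398 (1989) 169--179.

\noindent [15] E.D. Belokolos, A.I. Bobenko, V.Z. Enol'skii, A.R. Its, V.B.
Matveev. Algebro-geometric approach to nonlinear integrable equations.
Springer, Berlin (1994).

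\noindent [16] E.K. Sklyanin. Some algebraic structures connected with the
Yang--Baxter equation. Funct. Anal. Appl. 16 (1982) 263--270.

\noindent [17] J. Fay. Theta functions on Riemann surfaces. Lecture Notes in
Math. 352, Springer, Berlin (1973).

\noindent [18] C. Ciliberto, G. van der Geer. On the Jacobian of a hyperplane
section of a surface. Lecture Notes in Math. 1515, Springer, Berlin (1992)
33--40.

\end{document}
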